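# Branching Everywhere, Whatever the Frame

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Defenders of the many worlds interpretation (MWI) agree that a measurement divides the world, but not about where and when the division takes place. On the *local branching view*, it begins in the laboratory and spreads no faster than light (Wallace 2012; Blackshaw, Huggett, and Ladyman 2024; Kuypers 2026). On the *global branching view*, distant objects branch without waiting for any signal (Sebens and Carroll 2018).

Alyssa Ney (2026) has argued that the local view conflicts with the functionalist analysis of worlds, on which worlds are quasi-classical parts of the quantum state that are causally isolated from each other. Suppose that Alice and Bob share a singlet pair, and that Alice measures the z-spin of her particle. The resulting state has the form:

(1) $$\Psi=c_1\psi_1+c_2\psi_2,$$

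where the orthonormal vectors $\psi_1$ and $\psi_2$ are the branches in which she finds up and down. The Alice who finds up knows that if Bob were to measure along z and report to her, she would hear "down." Ney takes such counterfactuals to reveal dispositions that Bob already has. There is one Bob with whom this Alice can interact and another with whom she cannot. So Bob has already branched.

This argument leaves three things to be desired. It uses Bob's entangled particle, and Ney accordingly claims branching only throughout the entangled system. It concerns a few things Bob might do, whereas isolation concerns everything he might do. (Her counterfactual would be just as true if Alice's measurement were perfectly reversible.) And it uses Alice's rest frame, so that Ney concludes that whether Bob has branched is relative to a frame. The last concession may seem unavoidable. Waegell and McQueen (2020, §5.1) argue that the global view must either prefer a frame, or make branching frame-relative, or allow that everything has always been branched.

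My aim is to show that all three limitations can be removed. I keep Ney's philosophical premises, that worlds are individuated by causal isolation and that isolation is a matter of dispositions. I add that the records of a measurement escape as radiation. I then prove three things.

1. If the branches are isolated at any event, the region in which they are isolated spreads strictly faster than light in every direction. This holds for any state of the radiation, with or without entanglement between Alice and Bob, and the region is the same in all frames.
2. For ordinary (Fock) radiation, isolation comes to hold across a whole time slice just in case every hemisphere of the sky receives a record. The possible shapes of the region at large distances can be classified.
3. For a flash of light there are explicit bounds that do not weaken with distance. If the record includes soft radiation, every inertial frame has a time by which the whole of space has branched, although nothing has branched in the absolute past of the measurement.

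Section 2 sets up the criterion, Section 3 gives the proofs, and Section 4 turns to relativity and to objections.

## 2. The Case for an Invariant Criterion

### *2.1 Isolation at an Event*

When we ask what would happen if Bob acted differently from an event $p$ onward, we let things vary in the future light cone of $p$ and hold the rest fixed. Within that cone he may do a great deal. He may send out assistants, erect mirrors, and take apart Alice's laboratory. Work in the Heisenberg picture, so that $\psi_1$ and $\psi_2$ describe entire histories, and let $\mathcal C(p)$ be a von Neumann algebra containing all these operations. For any such algebra $\mathcal M$, define:

(2) $$\nu(\mathcal M)=\sup\{|\langle\psi_1,X\psi_2\rangle|:X\in\mathcal M,\ \|X\|\le1\},\qquad I(p)=\nu(\mathcal C(p)).$$

The number $I(p)$ measures how much the branches can still matter to each other. Any outcome of any procedure Bob starts at $p$ is represented by some $Z\in\mathcal C(p)$ with $0\le Z\le1$. Since the branches are orthogonal,

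(3) $$\langle\Psi,Z\Psi\rangle-\sum_j|c_j|^2\langle\psi_j,Z\psi_j\rangle=\operatorname{Re}\big(\bar c_1c_2\langle\psi_1,(2Z-1)\psi_2\rangle\big).$$

The right side is at most $|c_1c_2|I(p)$ in absolute value. So when $I(p)$ is small, the chances for anything Bob might do are very nearly the sum of two contributions, each computed as if the other branch did not exist.

Conversely, the supremum in (2) is attained, by weak compactness of the unit ball. Either the real or the imaginary part of an optimal $X$ is a self-adjoint contraction whose matrix element has modulus at least $I(p)/2$. For a suitable relative phase of $c_1$ and $c_2$, some $Z$ therefore makes (3) at least $|c_1c_2|I(p)/2$.

Fix a tolerance $0<\varepsilon<1$, and say that the branches are *isolated at* $p$ if $I(p)<\varepsilon$. Ney's reasoning can now be run as follows:

1. If the branches are isolated at $p$, the dispositions of a Bob at $p$ fall into two causally independent sets.
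2. The sets differ. According to one, he would hear "up" if he asked Alice for her result. According to the other, he would hear "down."
3. On the functionalist analysis, distinct and causally independent sets of dispositions belong to distinct Bobs.

Therefore,

4. If the branches are isolated at $p$, Bob has branched at $p$.

Nothing here mentions Bob's particle or a frame. Premise 3 is the philosophical commitment I take over from Ney. Like her, I also take the two quasi-classical branches as given. What remains is a question of physics: where is $I(p)$ small?

### *2.2 What Bob Can No Longer Catch*

Work in Minkowski spacetime with three spatial dimensions and $c=1$. Label an outgoing light ray by its direction $n$, a point of the unit sphere $S^2$, and its retarded time $u$. At the point $(u+\lambda,\lambda n)$ of the ray, the squared interval from $p=(t,x)$ is $2\lambda(u-t+n\cdot x)+(u-t)^2-|x|^2$. The ray therefore never enters the future cone of $p$ if $(u,n)$ belongs to:

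(4) $$S(p)=\{(u,n):u<t-n\cdot x\}.$$

These rays have *escaped* from $p$. Notice that the light need not have reached Bob. Light that Alice sends away from him can be beyond his reach long before he could know it was sent.

I use the standard description of outgoing radiation (Ashtekar 1987). A *waveform* is a smooth, real, compactly supported function $f(u,n)$. Write $f_n$ for $f(\cdot,n)$, and put:

(5) $$Q(\phi)=\frac1{2\pi}\iint\frac{(\phi(u)-\phi(u'))^2}{(u-u')^2}\,du\,du',\qquad \|f\|^2=\int_{S^2}Q(f_n)\,dn,\qquad\sigma(f,g)=\int f\,\partial_ug\,du\,dn.$$

The completion of the waveforms in this norm is the one-photon Hilbert space $\mathfrak h$, and $\sigma$ is the imaginary part of its inner product.[1] To each waveform there corresponds a unitary $W(f)$, with $W(f)W(g)=e^{-i\sigma(f,g)}W(f+g)$. Waveforms with disjoint supports thus give commuting operators. I make two physical assumptions.

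> **Huygens' principle.** If $f$ is supported in $S(p)$, then $W(f)$ commutes with every operation in the future cone of $p$.
>
> **Continuity.** On waveforms confined to any fixed bounded interval of $u$, the map $f\mapsto W(f)$ is continuous from the norm (5) to the strong operator topology.

The first says that Bob cannot act on escaped light; for its basis in interacting field theories, see Buchholz (1977). The second holds in the *Fock case*, where the Hilbert space is $\mathcal H_M\otimes\mathcal F$, with $\mathcal H_M$ describing matter and $W(f)$ acting on the Fock space $\mathcal F$ over $\mathfrak h$. It also holds for the infinite clouds of soft photons considered in Section 3.3.

I grant Bob every operation that Huygens' principle does not forbid:

(6) $$\mathcal C(p)=\{W(f):\operatorname{supp}f\subset S(p)\}',$$

where the prime denotes the commutant. This is the most demanding standard of isolation that the principle allows. Whatever is isolated by this standard is isolated by any standard that allows Bob less. Since $S(p)$ is defined by light cones alone, $I(p)$ is frame-independent. And since $S(p)$ grows as $p$ moves to the future, isolation is never lost.

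### *2.3 Earlier Work*

The ingredients of this criterion have a history. Kent (2015, 2017) defines beables at an event by conditioning on photons detected outside its future cone. The relation (4), and transitions at spacelike separation from an emission, already appear in his few-photon models. Fröhlich (2019) uses algebras of future cones and Huygens' principle to define events in a single-world theory, drawing on work of Buchholz and Roberts (2014). Bousso and Susskind (2012) tie Everettian decoherence to what leaves a causal diamond. Taylor and McCulloch (2025) characterize branches as easy to distinguish but hard to interfere, in a sense of computational complexity for which Riedel (2025) notes the lack of a relativistic version. Danielson, Kudler-Flam, Satishchandran, and Wald (2025) use an optimization like (2) to determine how much decoherence is irrevocable in a laboratory outside a black hole.

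What I add is the geometry of the isolated region for arbitrary records, and its bearing on the dispute about branching.

## 3. Three Results About the Branching Front

It will help to divide the sky. For a direction $e$ and an angle $\alpha\in[0,\pi]$, let:

(7) $$V(e,\alpha)=\{n:n\cdot e>\cos\alpha\},\qquad L(e,\alpha)=\{n:n\cdot e<\cos\alpha\}.$$

Think of $V$ as the cap of directions that Bob can intercept, and $L$ as the directions he has lost. Let $\mathcal R(U)$ be the von Neumann algebra generated by the $W(f)$ with $f$ supported in $\mathbb R\times U$, and put:

(8) $$J(e,\alpha)=\nu\big(\mathcal R(L(e,\alpha))'\big).$$

In the Fock case, Uhlmann's (1976) theorem identifies $J(e,\alpha)$ with the (root) fidelity between the two branches' reduced states of the radiation in the directions $L(e,\alpha)$. So $J$ is small just when that radiation carries a good record of Alice's result.

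**Lemma.** *Fix $e$ and $\alpha$, and let $\mathcal M_k$ be a sequence of von Neumann algebras.*

*(i) Suppose that for each $f$ supported in $\mathbb R\times L(e,\alpha)$, $W(f)$ commutes with $\mathcal M_k$ for all large $k$. Then $\limsup_k\nu(\mathcal M_k)\le J(e,\alpha)$.*

*(ii) In the Fock case, suppose also that each $\mathcal M_k$ contains all operators on $\mathcal H_M$, and that for each $f$ supported in $\mathbb R\times V(e,\alpha)$, $W(f)\in\mathcal M_k$ for all large $k$. Then $\nu(\mathcal M_k)\to J(e,\alpha)$.*

*Proof.* (i) Pass to a subsequence realizing the upper limit, and choose contractions $X_k\in\mathcal M_k$ attaining $\nu(\mathcal M_k)$. They have a weak cluster point $X$. It is a contraction, and $|\langle\psi_1,X\psi_2\rangle|$ equals the upper limit. Each $W(f)$ in the hypothesis commutes with all but finitely many $X_k$, and hence with $X$. So $X\in\mathcal R(L)'$.

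(ii) The boundary between $V$ and $L$ has zero area, so $\mathcal F=\mathcal F_V\otimes\mathcal F_L$. The Weyl operators of each factor act irreducibly on it. Hence $\mathcal R(L)'$ consists of all operators on $\mathcal H_M\otimes\mathcal F_V$, and the finite sums of operators $Y\otimes W(f)$, with $f$ supported in $\mathbb R\times V$, form a weakly dense \*-subalgebra of it. By Kaplansky's density theorem, contractions of this form have matrix elements arbitrarily close to $J(e,\alpha)$ in modulus. Each lies in $\mathcal M_k$ for all large $k$. So $\liminf_k\nu(\mathcal M_k)\ge J(e,\alpha)$. ∎

### *3.1 Isolation Outruns Light*

**Theorem 1.** *If the branches are isolated at some event, there are numbers $T$ and $v<1$ such that they are isolated at every event $(t,x)$ with $t\ge T+v|x|$.*

*Proof.* Let $J_0=\nu(\mathcal R(S^2)')$. Since $\mathcal R(S^2)'\subset\mathcal C(p)$ for every $p$, the hypothesis gives $J_0<\varepsilon$.

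First, losing all directions but one is as good as losing all. Fix $e$, and take smooth functions $0\le\chi_k(n)\le1$ that vanish near $e$ and tend to 1 elsewhere. For any waveform $f$, dominated convergence in (5) gives $\|f-\chi_kf\|\to0$. By Continuity, $W(f)\in\mathcal R(S^2\setminus\{e\})$. Thus $J(e,0)=J_0$ for every $e$.

Now suppose the conclusion false. Then there are events $p_k=(t_k,x_k)$ with

$$t_k\ge k+(1-1/k)|x_k|,\qquad I(p_k)\ge\varepsilon.$$

Write $x_k=|x_k|e_k$, and pass to a subsequence along which $e_k\to e$. Let $f$ be supported in $\mathbb R\times(S^2\setminus\{e\})$. Its support is compact, so there is a $\delta>0$ such that $n\cdot e_k\le1-\delta$ on the support for all large $k$. There, for large $k$,

$$t_k-n\cdot x_k\ge k+(\delta-1/k)|x_k|\ge k.$$

So $f$ is eventually supported in $S(p_k)$. The Lemma gives $\limsup_kI(p_k)\le J(e,0)=J_0<\varepsilon$, a contradiction. ∎

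The boundary $t=T+v|x|$ is spacelike. If Bob is at rest at distance $r$, he is in the isolated region at least $(1-v)r-T$ before a signal sent from the origin at time zero could arrive, and this lead grows without bound. The isolated region is therefore either empty or too large to fit in the causal future of any bounded laboratory. The local branching view, taken as a claim about causal isolation, fails for every record.

The reason is simple. A distant Bob who is just ahead of Alice's light can intercept only the part of it that is coming almost straight at him. All the rest has escaped him already.[2]

### *3.2 When It Holds Everywhere at One Time*

Theorem 1 does not say that there is a time at which all of space has branched. That depends on how the record is distributed, and we can say exactly how.

**Theorem 2.** *In the Fock case, the following hold.*

*(a) $J$ is continuous, is nondecreasing in $\alpha$, and runs from $J(e,0)=J_0$ to $J(e,\pi)=1$. For every event $(t_0,x_0)$,*

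(9) $$\lim_{r\to\infty}I(t_0+r\cos\alpha,\;x_0+re)=J(e,\alpha).$$

*(b) For every $\alpha$,*

(10) $$\lim_{T\to\infty}\ \sup_x I(T+|x|\cos\alpha,\;x)=\max_eJ(e,\alpha).$$

*In particular, $\sup_xI(T,x)<\varepsilon$ for some $T$ if and only if the radiation in every hemisphere distinguishes the branches with fidelity less than $\varepsilon$.*

*(c) If $J_0<\varepsilon$, the* front angle *$a(e)=\sup\{\alpha:J(e,\alpha)<\varepsilon\}$ satisfies*

(11) $$0<a(e)<\pi,\qquad|a(e)-a(e')|\le d(e,e'),$$

*where $d$ is angular distance. Conversely, every function on $S^2$ satisfying (11) is a uniform limit of front angles of branches containing finitely many photons.*

By (9), the front far away in direction $e$ has asymptotic slope $t/r=\cos a(e)$. The local view puts it on the future light cone, $a\equiv0$. Ney's slice is $a\equiv\pi/2$. The past light cone, where Hellwig and Kraus (1970) located collapse, is $a\equiv\pi$. Part (c) says that both cones are excluded, and that (11) is essentially the only restriction on what lies between them. In particular, no speed greater than light's could be put into Theorem 1 for all states.

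*Proof.* (a) Monotonicity and $J(e,\pi)=1$ follow from (8), and $J(e,0)=J_0$ was shown above. If $(e_k,\alpha_k)\to(e,\alpha)$, a compact subset of $L(e,\alpha)$ eventually lies in $L(e_k,\alpha_k)$, and likewise for $V$. Part (ii) of the Lemma, applied to the algebras $\mathcal R(L(e_k,\alpha_k))'$, gives continuity.

At the events in (9), the boundary of the escaped set is

$$u=t_0-n\cdot x_0+r(\cos\alpha-n\cdot e).$$

This tends to $+\infty$ uniformly on compact subsets of $L(e,\alpha)$, and to $-\infty$ uniformly on compact subsets of $V(e,\alpha)$. So waveforms supported over $L$ eventually have escaped, and those supported over $V$ eventually miss the escaped set altogether. The Lemma gives (9).

(b) The supremum is nonincreasing in $T$, and by (9) it is never less than $\max_eJ(e,\alpha)$. For the reverse inequality, choose events $p_k=(k+|x_k|\cos\alpha,\,x_k)$ at which $I$ is within $1/k$ of the supremum for $T=k$. Write $x_k=|x_k|e_k$, and pass to a subsequence with $e_k\to e$. On any compact subset of $L(e,\alpha)$, for large $k$, the boundary of $S(p_k)$ is $u=k+|x_k|(\cos\alpha-n\cdot e_k)\ge k$. The Lemma gives $\limsup_kI(p_k)\le J(e,\alpha)$. This proves (10), and the last assertion is the case $\alpha=\pi/2$.

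(c) The strict bounds on $a(e)$ follow from (a). If $\alpha\ge d(e,e')$, the triangle inequality gives $L(e,\alpha)\subset L(e',\alpha-d(e,e'))$. Hence $a(e')\ge a(e)-d(e,e')$, and symmetrically.

For the converse I use the familiar device of sharing a secret bit as the parity of several random bits. Let $b$ satisfy (11). Take any $\delta>0$ smaller than both $\min b$ and $\pi-\max b$, and put $\eta=\delta/4$. Choose points $e_1,\dots,e_q$ such that every direction is within $\eta$ of one of them. Let $D_l$ be the open disc of radius $\eta$ about $e_l$. For each $j$, define:

$$A_j=\{l:d(e_l,e_j)\ge b(e_j)-\eta\}.$$

This set is nonempty, since some $e_l$ is within $\eta$ of $-e_j$.

For each pair $(j,l)$ with $l\in A_j$, choose two one-photon modes with directions in $D_l$, all of these modes being mutually orthogonal. One photon, in the first or the second mode, encodes a bit. Let $\psi_1$ be Alice's state $|1\rangle$ together with, for each $j$, the uniform superposition of the even-parity strings on the bits $(j,l)$, $l\in A_j$. Define $\psi_2$ in the same way with $|2\rangle$ and odd parity.

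Suppose $\alpha\le b(e)-\delta$. Pick $j$ with $d(e,e_j)\le\eta$. For $l\in A_j$ and $n\in D_l$,

$$d(n,e)>d(e_l,e_j)-2\eta\ge b(e_j)-3\eta\ge b(e)-4\eta\ge\alpha.$$

So the whole $j$th string lies in $L(e,\alpha)$. Its parity is an observable in $\mathcal R(L(e,\alpha))$ of which $\psi_1$ and $\psi_2$ are eigenvectors with different eigenvalues. Therefore $J(e,\alpha)=0$.

Suppose instead $\alpha\ge b(e)+\delta$, and fix any $j$. Follow a great circle from $e_j$ through $e$, to the point $n$ at distance $\min\{\pi,\,d(e_j,e)+b(e)\}$ from $e_j$. Then $d(n,e)\le b(e)$, and $d(n,e_j)\ge b(e_j)$ by (11). A point $e_l$ within $\eta$ of $n$ thus has $l\in A_j$ and $D_l\subset V(e,\alpha)$. So every string has a bit that Bob can intercept. Flipping one such bit in each string, and exchanging $|1\rangle$ and $|2\rangle$, is a unitary in $\mathcal R(L(e,\alpha))'$ that takes $\psi_2$ to $\psi_1$. Therefore $J(e,\alpha)=1$.

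It follows that $J_0=0$ and that $|a(e)-b(e)|\le\delta$ for all $e$. ∎

These examples show that Ney's thesis needs a physical hypothesis. A record may be so finely shared among directions that no time slice is ever wholly isolated. But the hypothesis is a mild one. It asks only that Alice's result could be read from any half of the sky.

### *3.3 How Early It Happens*

Now consider a concrete record. Starting at the origin, Alice emits a classical wave $h$ if she finds down, and nothing if she finds up.[3] The function $h(u,n)$ is smooth, vanishes for $u\le0$, and equals some $m(n)$ for $u\ge\tau$.

If $m=0$, this is a flash of duration $\tau$, with mean photon number $N=\|h\|^2$. If $m\ne0$, the wave is said to have *memory*, and it contains infinitely many soft photons. This happens when a charged particle leaves with different velocities in the two branches (see Carney et al. 2017). In that case $m$ is a nonzero analytic function, and so is nonzero on a dense set of directions.

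Both cases can be represented on $\mathbb C^2\otimes\mathcal F$. Let $W_F$ denote the Fock operators and $\Omega$ the vacuum, so that $\langle\Omega,W_F(f)\Omega\rangle=e^{-\|f\|^2/2}$. Put:

(12) $$\psi_j=|j\rangle\otimes\Omega,\qquad W(f)=|1\rangle\langle1|\otimes W_F(f)+|2\rangle\langle2|\otimes e^{2i\sigma(h,f)}W_F(f).$$

This gives the vacuum in the first branch and the coherent state of $h$ in the second, and it satisfies Continuity. When $m=0$ it is unitarily equivalent to the Fock case.

**Theorem 3.** *For the branches (12), $I(p)=e^{-\Gamma(p)/2}$, where*

(13) $$\Gamma(t,x)=\int_{S^2}G_n(t-n\cdot x)\,dn,$$

*and each $G_n$ is nondecreasing and vanishes on $(-\infty,0]$. Moreover:*

*(a) $I(t,x)=1$ whenever $t\le-|x|$.*

*(b) Suppose $m=0$ and the flash is isotropic, so that $Q(h_n)=N/4\pi$. Then for $0\le w\le1$,*

(14) $$I(t,x)\le\exp\!\big(-\tfrac{3}{16}N(1-w)\big)\quad\text{whenever}\quad t\ge2\tau-w|x|.$$

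*(c) Suppose $m$ is nonzero on a dense set of directions. Then for each $0\le w<1$ there is a $\gamma_w>0$ such that, for all $T\ge\tau$,*

(15) $$I(t,x)\le(\tau/T)^{\gamma_w}\quad\text{whenever}\quad t\ge T-w|x|.$$

*Proof.* The first step is a version of the known formula for the fidelity of displaced Gaussian states (compare Banchi, Braunstein, and Pirandola 2015, and Danielson et al. 2025). I prove it in the form needed.

*Step 1: the value of $I$.* Fix $p$. Since $u$ is bounded above on $S(p)$, there is a waveform $\tilde h$ that agrees with $h$ there. Let $K$ be the closed real subspace of $\mathfrak h$ spanned by waveforms supported in $S(p)$. Let $P$ be the projection onto $K$, orthogonal for the real part of the inner product. Put $g=-iP(i\tilde h)$ and $\Gamma=\|g\|^2$. Since $\sigma(\tilde h,f)=\operatorname{Re}\langle i\tilde h,f\rangle$, we have:

(16) $$\sigma(g,f)=\sigma(h,f)\ \text{ for $f$ supported in }S(p),\qquad\Gamma=\sup_f\frac{\sigma(h,f)^2}{\|f\|^2},$$

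with the supremum over the nonzero such $f$.

By (12), (16), and the Weyl relations, the contraction $|1\rangle\langle2|\otimes W_F(g)$ commutes with every such $W(f)$. Its matrix element between the branches is $e^{-\Gamma/2}$. So $I(p)\ge e^{-\Gamma/2}$.

For the reverse inequality, fix such an $f$ and write $W(\lambda f)=e^{i\lambda R}$. In the two branches, $R$ has normal distributions $\rho_1$ and $\rho_2$, with variance $\|f\|^2$ and with means differing by $2\sigma(h,f)$. A contraction $X\in\mathcal C(p)$ commutes with the spectral projections $E_k$ of $R$ for any partition of the line into intervals. Hence

$$|\langle\psi_1,X\psi_2\rangle|\le\sum_k\|E_k\psi_1\|\,\|E_k\psi_2\|.$$

As the partition is refined, the sum tends to

$$\int\sqrt{\rho_1\rho_2}=\exp\!\big(-\sigma(h,f)^2/2\|f\|^2\big).$$

Optimizing over $f$ gives $I(p)\le e^{-\Gamma/2}$.

*Step 2: separating the directions.* For functions of $u$ alone, let $K_s$ be the closure under $Q$ of the test functions supported in $u<s$. Put $s(n)=t-n\cdot x$. A vector in $K$ has its $n$th component in $K_{s(n)}$ for almost every $n$, since norm convergence gives almost everywhere convergence along a subsequence.

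A vector orthogonal to $K$ is orthogonal to all products $\phi(u)\chi(n)$ supported in $S(p)$. Letting $\phi$ range over a countable dense family in each $K_s$ with $s$ rational, we find that its $n$th component is orthogonal to $K_{s(n)}$ for almost every $n$. So $P$ acts direction by direction. This gives (13), with

$$G_n(s)=\sup_\phi\frac{\left(\int h_n\,\phi'\,du\right)^2}{Q(\phi)},$$

where $\phi$ ranges over nonzero test functions supported in $u<s$. Clearly $G_n$ is nondecreasing and vanishes for $s\le0$. Part (a) follows, since $t\le-|x|$ implies $t-n\cdot x\le0$ for all $n$.

*Step 3: a lower bound.* Just as in Step 1, $G_n(s)=Q(\xi)$ for some $\xi$ with $\int(\xi-h_n)\phi'\,du=0$ for all test functions $\phi$ supported in $u<s$. So $\xi-h_n$ is constant on $u<s$. Restricting the double integral in (5) to that half-line gives:

(17) $$G_n(s)\ge\frac1{2\pi}\iint_{u,u'<s}\frac{(h_n(u)-h_n(u'))^2}{(u-u')^2}\,du\,du'.$$

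*Step 4: the flash.* If $m=0$ and $s>\tau$, the right side of (17) equals

$$Q(h_n)-\frac1\pi\int_0^\tau\frac{h_n(u)^2}{s-u}\,du.$$

Keeping in (5) only the pairs with exactly one point in $[0,\tau]$, we also have:

$$Q(h_n)\ge\frac1\pi\int_0^\tau h_n(u)^2\Big(\frac1u+\frac1{\tau-u}\Big)du\ge\frac4{\pi\tau}\int_0^\tau h_n(u)^2\,du.$$

For $s\ge2\tau$ we have $s-u\ge\tau$ on $[0,\tau]$, so these combine to give $G_n(s)\ge\frac34Q(h_n)$.

Now write $x=|x|e$ and let $t\ge2\tau-w|x|$. Then $t-n\cdot x\ge2\tau$ for all $n$ with $n\cdot e\le-w$. These directions make up a fraction $(1-w)/2$ of the sphere. So $\Gamma\ge\frac38N(1-w)$, which proves (b).

*Step 5: memory.* For $s\ge\tau$, keep in (17) only the pairs with one point below $0$ and the other in $[\tau,s]$. This gives:

$$G_n(s)\ge\frac{m(n)^2}\pi\int_\tau^s\frac{du}u=\frac{m(n)^2}\pi\ln\frac s\tau.$$

If $t\ge T-w|x|$, then $t-n\cdot x\ge T$ whenever $n\cdot e\le-w$. So (15) holds with

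$$\gamma_w=\frac1{2\pi}\min_e\int_{n\cdot e\le-w}m(n)^2\,dn.$$

The integral is continuous in $e$, and it is positive because $m$ is continuous and nonzero on a dense set. Hence $\gamma_w>0$. ∎

With $w=0$, (14) says that at time $2\tau$ the interference is at most $e^{-3N/16}$ at every point of space, however remote. For a macroscopic flash, much more is true. Take $N=10^{18}$, a fraction of a joule of visible light, and put Bob at rest one light year away. With $1-w=1.6\times10^{-16}$, the bound is $e^{-30}$. It applies from about $2\tau$ plus five nanoseconds after he leaves the past light cone of the origin. That is nearly two years before the flash reaches him. For ordinary records the front lies very close to the past light cone, which is as far from the local view as it could be.

## 4. Global Branching Need Not Be Relative to a Frame

Ney reconciles global branching with relativity by letting observers disagree about what has branched. On the present account they agree about every event, since there is one function $I$ on spacetime. What they disagree about is only which events are simultaneous.

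A frame moving at speed $w$ relative to Alice has slices contained in the regions $t\ge T-w|x|$. By (14), a flash isolates an entire slice in every frame for which $N(1-w)>\frac{16}3\ln(1/\varepsilon)$. A flash cannot do this in all frames. Far along the slices of a fast enough frame, in one direction, $I$ tends to a value near 1, by Theorem 2(a).

Soft radiation removes even this qualification. By Theorem 3(c), for any tolerance, every inertial frame has a time by which all of space has branched. The time may be very late if the soft radiation is weak, so this last point is one of principle. Yet by Theorem 3(a), every inertial observer has an unbranched past.

We thus have a view that is global in every frame, prefers none, is not frame-relative, and does not make the branches eternal. Waegell and McQueen's argument against this combination uses the principle that whatever is simultaneous, in any frame, with a branched event is itself branched. Applied in alternating frames, that principle drives branching indefinitely into the past. I deny it, and we can now see that it is not needed in order for each frame to have a wholly branched slice.

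The result also goes beyond Bacciagaluppi's (2025) proposal that hypersurface branching and forward-cone branching describe one invariant structure in different ways. If branching is causal isolation, its location is itself invariant and can be calculated, and it is not the forward cone.

What of action at a distance? Whatever Alice chooses to do is implemented by operations in her laboratory, and these commute with the observables around a spacelike separated Bob. So his local state does not depend on her choice. What does depend on it is $I(p)$, which is a feature of his whole future cone. That cone overlaps hers, and she affects it there by ordinary means.

Equation (13) displays the situation nicely. It expresses $\Gamma$ as a sum of plane waves, each moving at exactly the speed of light, so that $\Gamma$ satisfies the wave equation in the sense of distributions. The front outruns light only as the crossing point of two wave crests can. This supports Ney's description of branching as a pseudo-process. Those who count even changes in extrinsic or nonlocal properties as nonlocal action (see Waegell and McQueen 2025 and Norsen 2026 for this dispute) will not be satisfied, but the present account adds no new influence for them to object to.

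Objection: Many agents spread across a slice could jointly recover the interference, even if no one of them could.

Reply: They could, if they were suitably placed and instructed. Given unitarity, unrestricted control of a whole slice suffices to undo any measurement, so a standard that allowed it would recognize no worlds at all. Any such scheme that Bob can set in motion from $p$ is already counted in $\mathcal C(p)$. Any scheme already under way is part of the actual history, and so is reflected in $\psi_1$ and $\psi_2$.

Objection: Real light is absorbed by walls, and real agents are far less capable than your Bob.

Reply: The waveforms describe whatever finally leaves, including what the walls give off. Theorems 1 and 2 assume nothing about how it was produced. And a less capable Bob is isolated wherever mine is, so the failure of the local view carries over to him. It is only my claims about where isolation *fails* that depend on the generous standard (6). If too little ever escapes, that standard is met nowhere, and my results do not locate the merely practical isolation that remains.

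Objection: Surely Bob has not branched until something at his location differs between the branches.

Reply: One may define branching that way, and the spread of records is certainly a local process. But this rejects premise 3 of Section 2.1, and nothing I have proved forces that premise on anyone. What Theorem 1 shows is that the choice cannot be avoided. One cannot hold both that branching is the onset of causal isolation and that it is confined to the light cone.

## 5. Conclusion

Ney argued that the functionalist about worlds should accept that Bob branches before news of Alice's measurement can reach him. In flat spacetime, for records that escape as radiation, this conclusion holds in a stronger form than she claimed. It requires no entangled particle in Bob's laboratory, it takes account of everything he could do, and it is the same in every frame.

The isolated region always outruns light. For Fock radiation, it comes to include a whole time slice exactly when each half of the sky holds a record. For coherent radiation with memory, it includes a whole slice of every inertial frame. One part of Ney's picture does have to go. Branching need not happen at the same moment everywhere, and for a macroscopic record the more distant Bob is, the earlier it happens. He branches when it ceases to be in his power to bring the branches back together.

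---

[1] Explicitly, $\langle f,g\rangle=\frac1\pi\int dn\int_0^\infty\omega\,\overline{\hat f}\,\hat g\,d\omega$, with $\hat f=\int fe^{i\omega u}du$. The formulas in (5) follow by Plancherel's theorem. The completion under $Q$ is the Sobolev space $\dot H^{1/2}(\mathbb R)$, whose elements are locally square integrable functions modulo constants, with $Q$ still given by (5). I suppress polarization. For light, $f(u,n)$ is tangent to the sphere at $n$, products are dot products, and the proofs are unchanged. For the standard facts used below about von Neumann algebras and Fock space, see Bratteli and Robinson (1987, 1997).

[2] The dimension matters. In one spatial dimension the sky has only two points, and one of them cannot be neglected. If a result is stored in the parity of a left-moving and a right-moving photon, a distant Bob who can still catch either one can restore the interference. One-dimensional models can therefore mislead on this question.

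[3] If she emits classical waves in both branches, the same calculation applies with $h$ their difference.

## Work Cited

Ashtekar, A. 1987. *Asymptotic Quantization*. Naples: Bibliopolis.

Bacciagaluppi, G. 2025. The Relativity of Branching. PhilSci Archive 25071.

Banchi, L., S. L. Braunstein, and S. Pirandola. 2015. Quantum Fidelity for Arbitrary Gaussian States. *Physical Review Letters* 115: 260501.

Blackshaw, N., N. Huggett, and J. Ladyman. 2024. Everettian Branching in the World and of the World. arXiv:2402.06848.

Bousso, R., and L. Susskind. 2012. Multiverse Interpretation of Quantum Mechanics. *Physical Review D* 85: 045007.

Bratteli, O., and D. W. Robinson. 1987, 1997. *Operator Algebras and Quantum Statistical Mechanics*, volumes 1 and 2, second edition. Berlin: Springer.

Buchholz, D. 1977. Collision Theory for Massless Bosons. *Communications in Mathematical Physics* 52: 147–173.

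Buchholz, D., and J. E. Roberts. 2014. New Light on Infrared Problems: Sectors, Statistics, Symmetries and Spectrum. *Communications in Mathematical Physics* 330: 935–972.

Carney, D., L. Chaurette, D. Neuenfeld, and G. W. Semenoff. 2017. Infrared Quantum Information. *Physical Review Letters* 119: 180502.

Danielson, D. L., J. Kudler-Flam, G. Satishchandran, and R. M. Wald. 2025. How to Minimize the Decoherence Caused by Black Holes. arXiv:2501.04773.

Fröhlich, J. 2019. Relativistic Quantum Theory. arXiv:1912.00726.

Hellwig, K.-E., and K. Kraus. 1970. Formal Description of Measurements in Local Quantum Field Theory. *Physical Review D* 1: 566–571.

Kent, A. 2015. Lorentzian Quantum Reality: Postulates and Toy Models. *Philosophical Transactions of the Royal Society A* 373: 20140241.

Kent, A. 2017. Quantum Reality via Late-Time Photodetection. *Physical Review A* 96: 062121.

Kuypers, S. 2026. Restoring Locality: The Heisenberg Picture as a Separable Description of Quantum Theory. arXiv:2601.06522.

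Ney, A. 2026. Branching (Almost) Everywhere and All at Once. For *Local Quantum Mechanics*. Oxford: Oxford University Press.

Norsen, T. 2026. Snakes on a Hyper-Plane: Dynamical and Ontological Locality in Everettian Quantum Mechanics. arXiv:2609.07860.

Riedel, C. J. 2025. Wavefunction Branches Demand a Definition! arXiv:2506.15663.

Sebens, C. T., and S. M. Carroll. 2018. Self-Locating Uncertainty and the Origin of Probability in Everettian Quantum Mechanics. *British Journal for the Philosophy of Science* 69: 25–74.

Taylor, J. K., and I. P. McCulloch. 2025. Wavefunction Branching: When You Can't Tell Pure States from Mixed States. *Quantum* 9: 1670.

Uhlmann, A. 1976. The "Transition Probability" in the State Space of a \*-Algebra. *Reports on Mathematical Physics* 9: 273–279.

Waegell, M., and K. J. McQueen. 2020. Reformulating Bell's Theorem: The Search for a Truly Local Quantum Theory. *Studies in History and Philosophy of Modern Physics* 70: 39–50.

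Waegell, M., and K. J. McQueen. 2025. Nonlocal Action in Everettian Quantum Mechanics. arXiv:2511.12403.

Wallace, D. 2012. *The Emergent Multiverse*. Oxford: Oxford University Press.
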